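\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\sceq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\mathsf{\Gamma}}
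\newcommand{\bE}{\mathbf{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\rss}{\rho^{\mathrm{ss}}}

\begin{document}

\title[Eisenstein series with arbitrary twists]{Eisenstein series with arbitrary twists: exact convergence, meromorphic continuation and functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a geometrically finite Fuchsian group with cusps, and let $\chi$ be a finite-dimensional representation of $\Gamma$. We determine the exact domain of absolute convergence of the parabolic Eisenstein series with twist $\chi$. Whenever this domain is nonempty, in particular if $\chi$ has non-expanding cusp monodromy, we continue the series meromorphically to all of $\C$. Further, we construct Eisenstein functions and prove their functional equation without any hypothesis on $\chi$.
\end{abstract}
\maketitle

\section{Introduction}

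Eisenstein series describe the continuous spectrum of hyperbolic surfaces with cusps. Their analytic theory is therefore one of the prerequisites for Selberg-type trace formulas with non-unitary twists on such surfaces. A recent account of the spectral theory with twists is given in \cite{Pohl}.

To describe what is known, let $\Gamma\subseteq\PSL_2(\R)$ be a non-elementary, geometrically finite Fuchsian group with at least one cusp. It may have elliptic elements and infinite covolume. Let $\chi\colon\Gamma\to\GL(V)$ be a representation on a finite-dimensional unitary space. For a cusp representative $\mf c$ with stabilizer $\Gamma_{\mf c}$ and scaling matrix $\sigma_{\mf c}$, let $P_{\mf c}$ be the orthogonal projection onto the space $V_{\mf c}$ of $\chi(\Gamma_{\mf c})$-fixed vectors. The twisted Eisenstein series at $\mf c$ is the formal sum
\begin{equation}\label{defE}
 E_{\mf c,\chi}(z,s)\sceq\sum_{[g]\in\Gamma_{\mf c}\backslash\Gamma}\big(\Ima(\sigma_{\mf c}^{-1}g.z)\big)^s\chi(g^{-1})P_{\mf c}\qquad(z\in\h,\ s\in\C),
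\end{equation}
and $E_\chi$ is the sum of these series over the finitely many cusps. One says that $\chi$ has \emph{non-expanding cusp monodromy} if the spectrum of $\chi(p)$ lies on the unit circle for all parabolic $p\in\Gamma$.

Under this hypothesis, Fedosova and Pohl \cite{FP} proved that $E_\chi$ converges for $\Rea s>1+C$, where $C$ is the exponent in a pointwise bound for the twist. They named meromorphic continuation as the next problem. The Fourier expansions needed for it were subsequently developed by Fedosova, Pohl and Rowlett \cite{FPR}.

Meromorphic continuation is known for several smaller classes of twists. For unitary $\chi$ we refer to \cite{Venkov} and, for infinite covolume, to \cite{Guillope,DFP}. Deitmar and Monheim \cite{DM} treated cofinite groups with twists that are unitary at the cusps. Certain unipotent twists are covered by \cite{JO}, and characters close to unitary ones by \cite{Bruggeman}. The closest earlier result is due to Bunke and Olbrich \cite{BO}. They established continuation and functional equation for torsion-free geometrically finite groups, also in higher dimension, and so-called admissible twists. For Fuchsian groups, admissibility forces the cusp monodromies to be unipotent; finite covers extend the reach to eigenvalues that are roots of unity. Their half-plane of convergence is $\Rea s>\delta(\Gamma)+C$, where $\delta(\Gamma)$ is the critical exponent of $\Gamma$ and $C$ is again a pointwise growth exponent.

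In this article we settle convergence, continuation and functional equation for all twists. For a representation $\rho$ of $\Gamma$ let $N(\rho)$ be the largest size of a Jordan block of $\rho(p)$, $p\in\Gamma$ parabolic. Let $\delta_Z(\rho)$ be the abscissa of convergence of
\begin{equation}\label{defZ}
 \sum_{[h]}|\tr\rho(h)|\,e^{-t\ell(h)},
\end{equation}
where $[h]$ runs through the hyperbolic conjugacy classes of $\Gamma$ and $\ell(h)$ is the displacement length. Thus $\delta_Z(\rho)$ is the abscissa of absolute convergence of the usual series for the logarithmic derivative of the twisted Selberg zeta function. Our first main result is the optimal form of \cite[Theorem~A]{FP}.

\begin{thmA}
Suppose that $V_{\mf c}\neq0$. Let $\chi_{\mf c}$ be the subrepresentation of $\chi$ generated by $V_{\mf c}$, and set
\[
 \delta_{\mf c}\sceq\max\big\{\tfrac12N(\chi_{\mf c}),\ \delta_Z(\chi_{\mf c})\big\}.
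\]
\begin{enumerate}[{\rm (i)}]
\item For any $z\in\h$, the series $E_{\mf c,\chi}(z,s)$ converges absolutely if and only if $\Rea s>\delta_{\mf c}$. The convergence is compact in $\h\times\{\Rea s>\delta_{\mf c}\}$.
\item We have $\delta_{\mf c}<\infty$ if and only if $\chi_{\mf c}$ has non-expanding cusp monodromy. Otherwise the summands of \eqref{defE} are unbounded for every $(z,s)$.
\end{enumerate}
\end{thmA}

If the composition factors of $\chi_{\mf c}$ are unitary, then $\delta_{\mf c}=\max\{N(\chi_{\mf c})/2,\delta(\Gamma)\}$ by Lemma~\ref{lem:trace} below. For example, let $\Gamma$ be the principal congruence subgroup of level $2$. It is freely generated by two parabolic elements. Map the one fixing $\infty$ to the identity and the other to a unipotent Jordan block of size $N\geq2$. Then $\delta_\infty=N/2$. Any pointwise exponent satisfies $C\geq(N-1)/2$, so the earlier half-planes reach at best $\Rea s>(N+1)/2$.

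Our second main result answers the question from \cite{FP}.

\begin{thmB}
If $\chi_{\mf c}$ has non-expanding cusp monodromy, then $s\mapsto E_{\mf c,\chi}(\cdot,s)$ extends to a meromorphic map $\C\to C^\infty(\h,\End(V))$. In particular, $E_\chi$ extends meromorphically to $\C$ for every $\chi$ with non-expanding cusp monodromy.
\end{thmB}

By Theorem~A, this covers every case in which \eqref{defE} converges at all. We deduce it from a construction that needs no convergence.

A function $u\colon\h\to V$ is \emph{automorphic} if $u(g.z)=\chi(g)u(z)$ for all $g\in\Gamma$. In each end $\mf e$ (cusp or funnel) of $\Gamma\backslash\h$ it decomposes into Fourier modes $u_j(r)$, where $j=(\mf e,n)$, $n\in\Z$, and $r$ is the distance into the end. In Section~\ref{sec:modes} we write down an \emph{outgoing} matrix solution $F_j(r,s)$ of the radial equation, and a subspace $U_j\subseteq V$ on which $F_j(r,1-s)$ is a second, \emph{incoming}, solution. For funnels, $U_j=V$. For a cusp $\mf c$ we have $U_j=0$ if $n\neq0$, while $U_{(\mf c,0)}\supseteq V_{\mf c}$ is the generalized $1$-eigenspace of the monodromy. For $s\notin\frac12+\Z$ let $\mc A(s)$ be the space of automorphic solutions of $\Delta u=s(1-s)u$ all of whose modes have the form
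\begin{equation}\label{inout}
 u_j(r)=F_j(r,1-s)\,a_j(u)+F_j(r,s)\,b_j(u),\qquad a_j(u)\in U_j,\quad b_j(u)\in V.
\end{equation}
This is a condition at the cusps only. For non-expanding cusp monodromy it holds for all automorphic eigenfunctions of polynomial growth at the cusps (Lemma~\ref{lem:basis}).

\begin{thmC}
Let $\chi$ be any finite-dimensional representation of $\Gamma$. There is a closed discrete set $\Sigma\subseteq\C$ such that the following holds for $s\notin\Sigma$.
\begin{enumerate}[{\rm (i)}]
\item For each index $k$ and each $v\in U_k$ there is exactly one $\bE_k(\cdot,s)v\in\mc A(s)$ with incoming coefficients $a_j=\delta_{j,k}v$. As a function of $s$ it extends to a meromorphic map $\C\to C^\infty(\h,V)$.
\item Every $u\in\mc A(s)$ satisfies $u=\sum_j\bE_j(\cdot,s)a_j(u)$.
\item Let $S_{j,k}(s)v$ be the $U_j$-component of $b_j(\bE_k(\cdot,s)v)$. Then the maps $S_{j,k}(s)\colon U_k\to U_j$ are meromorphic on $\C$, and
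\[
 \bE_k(z,1-s)=\sum_j\bE_j(z,s)S_{j,k}(1-s),\qquad \sum_jS_{i,j}(s)S_{j,k}(1-s)=\delta_{i,k}\id.
\]
\end{enumerate}
The sums are limits of the partial sums over $|n|\leq M$, taken in $C^\infty(\h)$ for sums of functions. They are finite if $\Gamma$ is cofinite.
\end{thmC}

We show in Theorem~\ref{thm:series} that $E_{\mf c,\chi}=\bE_{(\mf c,0)}P_{\mf c}$ wherever \eqref{defE} converges absolutely. Hence Theorem~C contains the functional equation of the series \eqref{defE}, and it provides a substitute for them when they diverge. We do not address growth in $s$ or spectral decompositions.

For Theorem~A we study the norm-weighted Poincar\'e series, whose critical exponent was used for compact surfaces by Naud and Spilioti \cite{NS}. Splitting group elements into bounded pieces and cusp windings goes back to Eichler and is used in \cite{DM,FPszf} for pointwise bounds; here we sum over the pieces instead. For Theorem~C we replace the ends by their Dirichlet-to-Neumann maps. Such a reduction to the compact core appears, for untwisted surfaces with cusps, in the work of Levitin and Strohmaier \cite{LS}. The point here is that it can be carried out without self-adjointness.

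Section~\ref{sec:prelims} fixes the notation, and Section~\ref{sec:A} contains the proof of Theorem~A. In Section~\ref{sec:modes} we estimate the Fourier modes. Theorems~C and~B are proved in Sections~\ref{sec:C} and~\ref{sec:B}, respectively.

\section{Preliminaries and notation}\label{sec:prelims}

\subsection{Core and ends}
We write $d_\h$ for the distance on the upper half-plane $\h$, and $\Delta=-y^2(\partial_x^2+\partial_y^2)$ for the Laplacian, which acts componentwise on vector-valued functions. For the geometric facts below see \cite[Chapter~10]{BeardonBook}.

Let $\mf C$ contain exactly one representative of each cusp. For $\mf c\in\mf C$, the group $\Gamma_{\mf c}$ is generated by the element $g_{\mf c}$ for which $\sigma_{\mf c}^{-1}g_{\mf c}\sigma_{\mf c}$ is $z\mapsto z+1$. Let $\mc N\subseteq\h$ be the convex hull of the limit set. Fix $Y\geq1$ so large that the distinct $\Gamma$-translates of the horoballs $\mc B_{\mf c}\sceq\sigma_{\mf c}.\{\Ima z>Y\}$ have pairwise disjoint closures contained in the interior of $\mc N$. They form a locally finite family. Removing them from $\mc N$ leaves a set $\h_0$ with smooth boundary, and $X_0\sceq\Gamma\backslash\h_0$ is compact.

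The components of $\h\smallsetminus\h_0$ are horoballs and half-planes, and they fall into finitely many $\Gamma$-orbits. We choose one component from each orbit, using the $\mc B_{\mf c}$ for the cusps, and call these the \emph{ends}. The stabilizer of an end $\mf e$ is infinite cyclic, with generator $g_{\mf e}$. The closure of $\mf e$ has coordinates $(r,x)\in[0,\infty)\times\R$ in which $g_{\mf e}$ acts by $x\mapsto x+1$ and the metric is $dr^2+m(r)^2dx^2$. For a cusp, $(r,x)$ is the point $\sigma_{\mf c}.(x+iy)$ with $y=Ye^r$, and $m=1/y$. For a funnel, $m=\ell\cosh r$ with $\ell=\ell(g_{\mf e})$.

Fix $o\in\h_0$ and $D>0$ such that every point of $\h_0$ is within distance $D$ of $\Gamma.o$. Set $|g|\sceq d_\h(o,g.o)$. The distance formula in $\h$ gives
\begin{equation}\label{dist}
 \exp d_\h(\sigma_{\mf c}^{-1}.o,w)\asymp\frac{1+(\Rea w)^2}{\Ima w}\qquad(0<\Ima w\leq Y).
\end{equation}
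This applies to all points $w=\sigma_{\mf c}^{-1}g.o$, $g\in\Gamma$. For a fixed parabolic $p$ we have $e^{|p^n|}\asymp(1+|n|)^2$. We will also use $\Ima z\leq e^{d_\h(z,w)}\Ima w$.

\subsection{Representations}
All representations are complex, finite-dimensional and nonzero. We use the Hilbert--Schmidt norm on endomorphisms; it is submultiplicative. For a representation $\rho$ and $t\in\R$ set
\[
 \mc P(\rho,t)\sceq\sum_{g\in\Gamma}\|\rho(g)\|e^{-t|g|},\qquad \delta(\rho)\sceq\inf\{t\mid\mc P(\rho,t)<\infty\}.
\]
Neither the convergence of $\mc P(\rho,t)$ nor $\delta(\rho)$ depends on the norm. Since $\|\rho(g)\|+\|\rho(g^{-1})\|\geq2$ and $|g|=|g^{-1}|$, we have
\begin{equation}\label{half}
 \delta(\rho)\geq\delta(\Gamma)>\tfrac12.
\end{equation}
The last inequality holds for every non-elementary Fuchsian group with parabolic elements, by Beardon \cite{Beardon}. We denote by $\rss$ the direct sum of the composition factors of $\rho$.

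\subsection{Further notation}
We write $f\ll g$ if $|f|\leq Cg$ with $C$ independent of the running variables, and $f\asymp g$ if $f\ll g\ll f$. The inner product on $V$ is $(\cdot,\cdot)$. The gamma function is $\Ga$, and $(a)_k$ is the Pochhammer symbol. Functions of matrices are defined by the holomorphic functional calculus.

\section{Proof of Theorem~A}\label{sec:A}

The main step is the following result on Poincar\'e series.

\begin{thm}\label{thm:poincare}
For every representation $\rho$ of $\Gamma$ we have
\[
 \delta(\rho)=\max\{\tfrac12N(\rho),\delta_Z(\rho)\},
\]
and $\mc P(\rho,t)<\infty$ if and only if $t>\delta(\rho)$. Moreover, $\delta(\rho)<\infty$ if and only if $\rho$ has non-expanding cusp monodromy.
\end{thm}

We prepare the proof with two lemmas. Let $\Pi\sceq\bigcup_{\mf c\in\mf C}\Gamma_{\mf c}$.

\begin{lemma}\label{lem:cut}
For each $L>0$ there is a finite set $F\subseteq\Gamma$ with the following property. Set $S_L\sceq\{h\in F\Pi F\mid |h|\geq L-2D\}$. Then every $g\in\Gamma$ can be written as $g=h_1\cdots h_kh_*$ with $k\geq0$ and
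\[
 h_1,\dots,h_k\in S_L,\qquad |h_*|\leq L+D,\qquad \sum_{i=1}^k|h_i|\leq|g|+2Dk.
\]
\end{lemma}

\begin{proof}
The geodesic segment from $z_0\sceq o$ to $g.o$ lies in $\mc N$. As long as $d_\h(z_{i-1},g.o)\geq L$, let $w_i$ be the point of the segment at distance $L$ beyond $z_{i-1}$, and let $z_i$ be the first point at or beyond $w_i$ that lies in $\h_0$. The process stops at some $z_k$. Choose $g_i\in\Gamma$ with $d_\h(z_i,g_i.o)\leq D$ and $g_0=\id$. Set $h_i\sceq g_{i-1}^{-1}g_i$ and $h_*\sceq g_k^{-1}g$. Then $|h_i|$ differs from $d_\h(z_{i-1},z_i)\geq L$ by at most $2D$, and all the claimed inequalities follow.

If $w_i=z_i$, then $|h_i|\leq L+2D$, which leaves finitely many possibilities for $h_i$. Otherwise $w_i$ lies in one of the removed horoballs $\mc B$, and $z_i\in\partial\mc B$. The horoball $g_{i-1}^{-1}.\mc B$ meets the closed ball of radius $L+D$ about $o$. Hence it equals $f.\mc B_{\mf c}$ with $\mf c\in\mf C$ and $f$ in a finite set depending only on $L$. The point $f^{-1}h_i.o$ lies in the closed $D$-neighborhood of $\partial\mc B_{\mf c}$, on which $\Gamma_{\mf c}$ acts cocompactly. Thus $f^{-1}h_i\in\Gamma_{\mf c}f'$ with $f'$ in a fixed finite set.
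\end{proof}

\begin{lemma}\label{lem:trace}
For every $\rho$ we have $\delta(\rss)=\delta_Z(\rho)$.
\end{lemma}

\begin{proof}
As $\tr\rho=\tr\rss$, we may assume that $\rho$ is semisimple. The axis of a hyperbolic element lies in $\mc N$ but in no horoball, so it meets $\h_0$. Hence each hyperbolic class contains an $h$ with $|h|\leq\ell(h)+2D$. Therefore \eqref{defZ} converges whenever $\mc P(\rho,t)$ does, and $\delta_Z(\rho)\leq\delta(\rho)$.

For the converse, let $\Ad$ be the complexified adjoint representation of $\PSL_2(\R)$. It satisfies $\|\Ad g\|\asymp e^{|g|}$, and it is irreducible on $\Gamma$ because $\Gamma$ is non-elementary. By Chevalley's theorem (see \cite{Serre}), tensor products of finite-dimensional semisimple complex representations of any group are semisimple. Thus $\tau\sceq\rho\otimes\Ad$ is semisimple. The algebra spanned by $\tau(\Gamma)$ is then a product of matrix algebras, and the form $(A,A')\mapsto\tr(AA')$ is nondegenerate on it. Choose a finite set $F\subseteq\Gamma$ such that $\tau(F)$ spans this algebra. Then
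\[
 \|\rho(g)\|e^{|g|}\asymp\|\tau(g)\|\ll\max_{f\in F}|\tr\rho(gf)|\,|\tr\Ad(gf)|\qquad(g\in\Gamma).
\]
On the other hand, $|\tr\rho(gf)|\ll\|\rho(g)\|$ and $|\tr\Ad(gf)|\ll e^{|g|}$. Hence for each $g$ there is $h\in gF$ with
\[
 |\tr\rho(h)|\asymp\|\rho(g)\|,\qquad|\tr\Ad h|\asymp e^{|g|}.
\]
For all but finitely many $g$, the element $h$ is therefore hyperbolic. From $\tr\Ad h=1+2\cosh\ell(h)$ we get $\ell(h)=|g|+O(1)=|h|+O(1)$. The identity
\[
 \sinh\tfrac{|h|}2=\cosh d_\h(o,\operatorname{axis}h)\,\sinh\tfrac{\ell(h)}2
\]
now shows that the axis of $h$ passes within a fixed distance $D'$ of $o$.

A class $[h_0]$ contains $O(1+\ell(h_0))$ elements with this property. Indeed, each of them equals $q^{-1}h_0q$ for some $q\in\Gamma$ with $q.o$ within distance $D'$ of a fixed segment of length $\ell(h_0)$ on the axis of $h_0$. Since $g\mapsto h$ is at most $\#F$-to-one, we obtain for each $t$
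\[
 \mc P(\rho,t)\ll1+\sum_{[h]}(1+\ell(h))\,|\tr\rho(h)|\,e^{-t\ell(h)}.
\]
Thus $\delta(\rho)\leq\delta_Z(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Suppose first that $\rho(p)$ has an eigenvalue off the unit circle for some parabolic $p$. After possibly inverting $p$, the norms of $\rho(p^n)$ and $\rss(p^n)$ grow exponentially as $n\to\infty$. Hence $\delta(\rho)=\delta(\rss)=\infty$, and all claims follow from Lemma~\ref{lem:trace}.

Now let $\rho$ have non-expanding cusp monodromy, and write $N=N(\rho)$. Then $\|\rho(g_{\mf c}^n)\|\ll(1+|n|)^{N-1}$ for all $\mf c\in\mf C$, and this order is attained for some $\mf c$. Consequently, $\mc P(\rho,t)=\infty$ for $t\leq N/2$, whereas
\[
 \theta_L(\rho,t)\sceq e^{2Dt}\sum_{h\in S_L}\|\rho(h)\|e^{-t|h|}
\]
is finite and continuous for $t>N/2$. Lemma~\ref{lem:cut} yields
\begin{equation}\label{renewal}
 \mc P(\rho,t)\leq\sum_{|h|\leq L+D}\|\rho(h)\|\cdot\sum_{k=0}^\infty\theta_L(\rho,t)^k.
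\end{equation}
For $L=4D+1$, all $h\in S_L$ satisfy $|h|\geq2D+1$. So $\theta_L(\rho,t)\to0$ as $t\to\infty$, and $\delta(\rho)<\infty$.

Choose an orthonormal basis in which $\rho$ is block upper triangular with irreducible diagonal blocks. For $\eps\in[0,1]$ let $\rho_\eps$ arise by multiplying the $(i,i')$-block with $\eps^{i'-i}$ for $i<i'$. Then $\rho_0=\rss$, the representation $\rho_\eps$ is conjugate to $\rho$ for $\eps>0$, and $\|\rho_\eps(g)\|\leq\|\rho(g)\|$. In particular, $\mc P(\rho,t)<\infty$ implies
\begin{equation}\label{cond}
 t>N/2\quad\text{and}\quad\mc P(\rss,t)<\infty.
\end{equation}
Conversely, assume \eqref{cond}. Since $e^{-2Dt}\theta_L(\rss,t)$ is bounded by a tail of $\mc P(\rss,t)$, we can fix $L$ with $\theta_L(\rss,t)<1$. By dominated convergence, $\theta_L(\rho_\eps,t)<1$ for some $\eps>0$. By continuity, $\theta_L(\rho_\eps,t')<1$ for some $t'\in(N/2,t)$. Now \eqref{renewal}, applied to $\rho_\eps$, gives $\mc P(\rho,t')<\infty$.

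Thus the set of $t$ with $\mc P(\rho,t)<\infty$ is open and is described by \eqref{cond}. An application of Lemma~\ref{lem:trace} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We may assume $\mf c\in\mf C$. By Theorem~\ref{thm:poincare}, $\delta_{\mf c}=\delta(\chi_{\mf c})$, which gives the first claim of (ii). The space of $\chi_{\mf c}$ is the sum of finitely many subspaces $\chi(f_i)V_{\mf c}$ with $f_i\in\Gamma$. Hence
\begin{equation}\label{span}
 \|\chi(g)P_{\mf c}\|\ll\|\chi_{\mf c}(g)\|\ll\sum_i\|\chi(gf_i)P_{\mf c}\|\qquad(g\in\Gamma).
\end{equation}
The ratio of $\Ima(\sigma_{\mf c}^{-1}g.z)$ and $\Ima(\sigma_{\mf c}^{-1}g.o)$ lies between $e^{-d_\h(z,o)}$ and $e^{d_\h(z,o)}$. So \eqref{defE} converges absolutely if and only if
\[
 \mc E(t)\sceq\sum_{[g]\in\Gamma_{\mf c}\backslash\Gamma}\big(\Ima(\sigma_{\mf c}^{-1}g.o)\big)^t\|\chi(g^{-1})P_{\mf c}\|
\]
is finite for $t=\Rea s$. The heights in $\mc E(t)$ are at most $Y$. Hence $\mc E(t)<\infty$ implies $\mc E(t')<\infty$ for all $t'\geq t$, as well as compact convergence of \eqref{defE} for $\Rea s>t$.

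For fixed $t>1/2$, formula \eqref{dist} gives $\sum_{n\in\Z}e^{-t|g_{\mf c}^ng|}\asymp(\Ima(\sigma_{\mf c}^{-1}g.o))^t$. Together with \eqref{span} we find
\[
 \mc E(t)\asymp\sum_{g\in\Gamma}\|\chi(g^{-1})P_{\mf c}\|e^{-t|g|}\asymp\mc P(\chi_{\mf c},t).
\]
Now (i) follows from Theorem~\ref{thm:poincare}, \eqref{half} and the monotonicity in $t$.

Finally, suppose that $\|\chi_{\mf c}(p^n)\|$ grows exponentially for a parabolic $p$. By \eqref{span}, so does $\max_i\|\chi(p^nf_i)P_{\mf c}\|$. Since $|p^nf_i|=O(\log n)$, the heights $\Ima(\sigma_{\mf c}^{-1}(p^nf_i)^{-1}.z)$ lie between two fixed powers of $n$. Hence the summands of \eqref{defE} are unbounded.
\end{proof}

\section{Fourier modes in the ends}\label{sec:modes}

From now on $\chi$ is arbitrary. Fix an end $\mf e$. Let $B$ be the logarithm of $\chi(g_{\mf e})$ that is a polynomial in $\chi(g_{\mf e})$ and whose eigenvalues have imaginary part in $(-\pi,\pi]$. For $j=(\mf e,n)$ set $B_j\sceq B+2\pi in$. If $u$ is automorphic, then $e^{-xB}u(r,x)$ has period $1$ in $x$. Hence
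\[
 u(r,x)=\sum_{n\in\Z}e^{xB_j}u_j(r),\qquad u_j(r)\sceq\int_0^1e^{-xB_j}u(r,x)\,dx.
\]
The equation $\Delta u=s(1-s)u$ on $\mf e$ means that each mode $u_j$ solves
\begin{equation}\label{ode}
 (mf')'=\big(s(s-1)m-m^{-1}B_j^2\big)f,
\end{equation}
where the prime denotes $\partial_r$. For cusps, the solutions of \eqref{ode} are described in Jordan coordinates in \cite{FPR}. We use the following matrix solutions.

If $\mf e$ is a funnel, set $U_j\sceq V$, $U_j'\sceq0$, $\beta\sceq B_j/\ell$ and
\begin{equation}\label{Ffunnel}
 F_j(r,s)\sceq(\cosh r)^{-s}\,{}_2F_1\big(\tfrac{s+\beta}2,\tfrac{s-\beta}2;s+\tfrac12;(\cosh r)^{-2}\big).
\end{equation}
This solves \eqref{ode} for $r>0$ and hence extends smoothly to $r=0$.

If $\mf e$ is a cusp, let $U_j$ be the generalized kernel of $B_j$, and let $U_j'$ be the sum of its other generalized eigenspaces. Then $V=U_j\oplus U_j'$, and $U_j=0$ for $n\neq0$. Define $\alpha\in\End(U_j')$ as $\pm iB_j$ on the generalized eigenspace of the eigenvalue $b$, with the sign for which $\arg(\pm ib)\in(-\frac\pi2,\frac\pi2]$. With $y=Ye^r$, equation \eqref{ode} reads $y^2\partial_y^2f=(s(s-1)-y^2B_j^2)f$. It is solved by
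\begin{equation}\label{Fcusp}
 F_j(r,s)\sceq
 \begin{cases}
 y^{1-s}\displaystyle\sum_{k\geq0}\frac{(-y^2B^2/4)^k}{k!\,(\frac32-s)_k}&\text{on $U_j$,}\\[4mm]
 y^{1/2}K_{s-1/2}(y\alpha)&\text{on $U_j'$.}
 \end{cases}
\end{equation}
The sum is finite. The choice of the half-open interval for the argument matters only if $\chi(g_{\mf e})$ has a positive real eigenvalue different from $1$. In that case it is a radiation condition, and the other choice works equally well.

In all cases $F_j$ is meromorphic in $s$ with poles only in $\frac12+\Z$. Its values commute with each other and with $B$, and they are invertible for large $r$.

\begin{lemma}\label{lem:basis}
Let $s\notin\frac12+\Z$.
\begin{enumerate}[{\rm (i)}]
\item Each $U_j$-valued solution of \eqref{ode} equals $F_j(r,1-s)a+F_j(r,s)b$ for unique $a,b\in U_j$. On $U_j'$ we have $F_j(r,s)=F_j(r,1-s)$. In particular, the coefficients in \eqref{inout} are unique, and $\mc A(s)=\mc A(1-s)$.
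\item Let $\mf e$ be a cusp, and let $W\subseteq V$ be a $\chi(g_{\mf e})$-invariant subspace on which all eigenvalues of $\chi(g_{\mf e})$ have modulus $1$. Then every solution of \eqref{ode} with values in $W\cap U_j'$ and polynomial growth in $y$ has the form $F_j(r,s)b$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $U_j$, the Wronskian $m\big(F_j(r,s)F_j'(r,1-s)-F_j'(r,s)F_j(r,1-s)\big)$ is constant in $r$. For a funnel, letting $r\to\infty$ gives $\ell(2s-1)\id$. For a cusp, letting $y\to0$ in \eqref{Fcusp} gives $(2s-1)\id$. Together with $K_\nu=K_{-\nu}$ this proves (i).

In (ii), $\alpha$ has positive spectrum on $W\cap U_j'$. The general solution is
\[
 y^{1/2}K_{s-1/2}(y\alpha)b+y^{1/2}I_{s-1/2}(y\alpha)b'.
\]
Both $K_{s-1/2}(y\alpha)$ and $I_{s-1/2}(y\alpha)^{-1}$ decay exponentially, so $b'=0$.
\end{proof}

Wherever $F_j(0,s)$ is invertible we set
\[
 Q_j(r,s)\sceq F_j(r,s)F_j(0,s)^{-1},\qquad\Lambda_j(s)\sceq-m(0)\,Q_j'(0,s).
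\]
The following estimates are the only information on the ends needed for Theorem~C. Part (ii) implies that $Q_j$ and $\Lambda_j$ are meromorphic in $s\in\C$.

\begin{prop}\label{prop:modes}
\begin{enumerate}[{\rm (i)}]
\item For each compact set $\Omega\subseteq\C$ there is $n_0\geq1$ with the following properties. For $|n|\geq n_0$, the matrix $F_j(0,s)$ is invertible on $\Omega\smallsetminus(\frac12+\Z)$, and $Q_j$, $\Lambda_j$ are holomorphic near $\Omega$. For each $R>0$ we have, uniformly in $|n|\geq n_0$, $s\in\Omega$ and $v\in V$,
\[
 \big\|\Lambda_j(s)-2\pi|n|\id\big\|\ll1,\qquad\int_0^R\big(|Q_j'v|^2+n^2|Q_jv|^2\big)\,dr\ll|n|\,|v|^2.
\]
\item For all sufficiently large integers $s$, all $n\in\Z$ and all $v\in V$, the matrix $F_j(0,s)$ is invertible and $\Rea(\Lambda_j(s)v,v)\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Every solution $f$ of \eqref{ode} satisfies
\begin{equation}\label{energy}
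 \Big[m\,(f',f)\Big]_0^R=\int_0^R\Big(m|f'|^2-m^{-1}(B_j^2f,f)+s(s-1)m|f|^2\Big)\,dr.
\end{equation}
For large $|n|$ we have
\begin{equation}\label{accretive}
 -\Rea(B_j^2v,v)\geq n^2|v|^2\qquad(v\in V).
\end{equation}
For a funnel set $\widetilde F_j\sceq F_j/\Ga(s+\frac12)$. This is entire in $s$ and gives the same $Q_j$. The connection formula \cite[15.8.4]{DLMF} yields
\begin{equation}\label{gauss}
 \widetilde F_j(0,s)=\frac{\sqrt\pi}{\Ga(\frac{s+1+\beta}2)\Ga(\frac{s+1-\beta}2)},\qquad
 \Lambda_j(s)=2\ell\,\frac{\Ga(\frac{s+1+\beta}2)\Ga(\frac{s+1-\beta}2)}{\Ga(\frac{s+\beta}2)\Ga(\frac{s-\beta}2)}.
\end{equation}

(i) We may assume $R\geq3$. We first prove invertibility, holomorphy, the estimate for $\Lambda_j$, and the auxiliary bound
\begin{equation}\label{aux}
 \|Q_j(R,s)\|+\|Q_j'(R,s)\|\ll1.
\end{equation}
By Cauchy's formula it suffices to do so with $B$ replaced by a scalar $b$, uniformly for $b$ in a closed disc whose interior contains the spectrum of $B$.

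For a cusp and large $|n|$ we have $\alpha=2\pi|n|-i\sgn(n)b$. By \cite[10.40.2, 10.40.4]{DLMF}, both $K_\nu(\xi)$ and $-K_\nu'(\xi)$ equal $\sqrt{\pi/(2\xi)}\,e^{-\xi}(1+O(1/|\xi|))$ as $\xi\to\infty$ in $|\arg\xi|\leq\pi/4$, uniformly for bounded $\nu$. Hence $F_j(0,s)\neq0$ and $\Lambda_j=\alpha+O(1)$. Moreover, $Q_j(R,s)$ and $Q_j'(R,s)$ decay exponentially in $|n|$.

For a funnel set $\kappa\sceq2\pi|n|/\ell$, so that $\beta=\pm i\kappa+O(1)$. For large $|n|$, the gamma functions in \eqref{gauss} have no poles. Stirling's formula \cite[\S5.11]{DLMF} gives
\[
 \Lambda_j(s)=\ell\kappa+O(1),\qquad|\widetilde F_j(0,s)|^{-1}\ll\kappa^{C}e^{-\pi\kappa/2}
\]
for some $C$. The numbers $(s\pm\beta)/2$ have modulus at most $A=\kappa/2+O(1)$, and $|\Ga(s+\frac12+k)|^{-1}\ll4^k/k!$ for $s\in\Omega$, $k\geq0$. Therefore, for complex $|\xi|\leq1/4$,
\[
 \Bigg|\sum_{k\geq0}\frac{(\frac{s+\beta}2)_k(\frac{s-\beta}2)_k}{k!\,\Ga(s+\frac12+k)}\,\xi^{2k}\Bigg|\ll\sum_{k\geq0}\Big(\frac{(A)_k}{k!\,2^k}\Big)^2\leq2^{2A}\ll2^\kappa.
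\]
By Cauchy's estimate, the same bound holds for the derivative of the series on $|\xi|\leq1/8$. Since $1/\cosh R<1/8$ and $2<e^{\pi/2}$, we obtain \eqref{aux}.

Now apply \eqref{energy} to $f=Q_jv$. The left hand side is $O(|n|\,|v|^2)$ by the bounds just shown. By \eqref{accretive}, for large $|n|$ the real part of the right hand side is at least a positive constant times $\int_0^R(|f'|^2+n^2|f|^2)\,dr$. The finitely many remaining $n$ with $|n|\geq n_0$ only affect the constant.

(ii) Fix $n_1\geq1$ such that for $|n|\geq n_1$ we have \eqref{accretive} and, for a cusp, the spectrum of $\alpha$ lies in the open right half-plane. Let $|n|\geq n_1$, let $s\geq2$ be an integer and set $f=F_jv$. Then $m(f',f)\to0$ as $r\to\infty$, and \eqref{energy} gives
\[
 -m(0)\Rea(f'(0),f(0))\geq s(s-1)\int_0^\infty m|f|^2\,dr.
\]
Thus $f(0)=0$ implies $f=0$ and hence $v=0$. Both claims follow for these $n$.

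For each of the remaining $n$ we show that, as $s\to\infty$ through the integers, $F_j(0,s)$ is eventually invertible and $s^{-1}\Lambda_j(s)\to m(0)\id$. For a funnel this follows from \eqref{gauss} and Stirling's formula. For a cusp and the space $U_j$ it holds because the sum in \eqref{Fcusp} tends to $\id$ and its derivative to $0$. For $U_j'$ set $\nu=s-\frac12$. By \cite[10.25.2, 10.27.4]{DLMF},
\[
 \frac{2(\xi/2)^\nu}{\Ga(\nu)}K_\nu(\xi)=\sum_{k\geq0}\frac{(\xi^2/4)^k}{k!\,(1-\nu)_k}-\frac{\Ga(1-\nu)}{\Ga(1+\nu)}\Big(\frac\xi2\Big)^{2\nu}\sum_{k\geq0}\frac{(\xi^2/4)^k}{k!\,(1+\nu)_k}.
\]
As $\nu$ is a half-integer, $|(1-\nu)_k|\geq(\nu-1)/4$ for $k\geq1$, and $|\Ga(1-\nu)|=\pi/\Ga(\nu)$. So the right hand side tends to $1$ locally uniformly on $\C\smallsetminus(-\infty,0]$. There, consequently, $\xi K_\nu'(\xi)/K_\nu(\xi)=-\nu+o(1)$ locally uniformly, which gives the claim.
\end{proof}

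\section{Proof of Theorem~C}\label{sec:C}

We translate the eigenvalue equation into a Fredholm problem on $X_0$. Using a partition of unity, choose a smooth family $(\hh_z)_{z\in\h}$ of inner products on $V$ such that
\[
 \hh_{g.z}(\chi(g)v,\chi(g)v')=\hh_z(v,v')\qquad(g\in\Gamma),
\]
and such that $\hh_{(r,x)}(v,v')=(e^{-xB}v,e^{-xB}v')$ on each end. For automorphic $u,w$ set
\[
 \omega_s(u,w)\sceq(\Ima z)^2\sum_{\partial}\big(\hh(\partial u,\partial w)+(\partial\hh)(\partial u,w)\big)+s(s-1)\hh(u,w),
\]
where $\partial$ runs through the derivatives with respect to $\Rea z$ and $\Ima z$. This function is $\Gamma$-invariant, and for smooth $u$ we have
\begin{equation}\label{green}
 \omega_s(u,w)=\operatorname{div}\hh(\nabla u,w)+\hh\big((\Delta-s(1-s))u,w\big).
\end{equation}

Let $\mc H$ be the Hilbert space of automorphic $H^1$-functions on $\h_0$, with norm $\|u\|_{\mc H}^2=\int_{X_0}(|\nabla u|_{\hh}^2+|u|_{\hh}^2)$. By the trace theorem,
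\begin{equation}\label{trace}
 \sum_j(1+|n|)\,|u_j(0)|^2\ll\|u\|_{\mc H}^2,
\end{equation}
where $j=(\mf e,n)$ now runs over all ends and all $n\in\Z$. Define $T(s)\colon\mc H\to\mc H$ by
\[
 \langle T(s)u,w\rangle_{\mc H}\sceq\int_{X_0}\omega_s(u,w)+\sum_j\big(\Lambda_j(s)u_j(0),w_j(0)\big).
\]

\begin{prop}\label{prop:fredholm}
The operators $T(s)$ form a meromorphic family of bounded operators on $\C$. They are invertible outside a closed discrete set, and $T(s)^{-1}$ is meromorphic on $\C$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:modes}(i) and \eqref{trace}, on any bounded domain the modes with large $|n|$ contribute a holomorphic family of bounded operators. Each of the finitely many other modes contributes a meromorphic family whose Laurent coefficients have finite rank.

For large integers $s$, Proposition~\ref{prop:modes}(ii) gives
\[
 \Rea\langle T(s)u,u\rangle_{\mc H}\geq\int_{X_0}\Big(|\nabla u|_{\hh}^2-C|\nabla u|_{\hh}|u|_{\hh}+s(s-1)|u|_{\hh}^2\Big)\geq\tfrac12\|u\|_{\mc H}^2,
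\]
with $C$ independent of $s$. Fix such an integer $s_0$. Then $T(s_0)$ is invertible by the Lax--Milgram lemma.

If $s$ is not a pole of any $\Lambda_j$, then $\sup_j\|\Lambda_j(s)-\Lambda_j(s_0)\|<\infty$ by Proposition~\ref{prop:modes}(i). The maps from $\mc H$ to $L^2(X_0)$ and to $L^2(\partial X_0)$ are compact. Hence $T(s)-T(s_0)$ is compact.

The meromorphic Fredholm theorem \cite[Theorem~XIII.13]{RS} concerns a meromorphic family $K(s)$ of compact operators on a connected open set, whose principal parts have coefficients of finite rank. It states that if $\id+K(s)$ is invertible at one point, then it is invertible outside a discrete set and the inverse is meromorphic. We apply it to $K(s)=T(s_0)^{-1}(T(s)-T(s_0))$.
\end{proof}

Let $\Sigma$ consist of $\frac12+\Z$, the zeros of all functions $\det F_j(0,\cdot)$, the exceptional points of Proposition~\ref{prop:fredholm}, and the images of these points under $s\mapsto1-s$. By Proposition~\ref{prop:modes}, $\Sigma$ is closed and discrete.

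For $u\in\mc H$ define a function on the ends by
\[
 (\Ext(s)u)(r,x)\sceq\sum_{n\in\Z}e^{xB_j}Q_j(r,s)u_j(0).
\]
By Proposition~\ref{prop:modes}(i), \eqref{trace} and Parseval's identity, $\Ext(s)$ is a meromorphic family of bounded operators from $\mc H$ to $H^1([0,R]\times[0,1],V)$, for every $R$ and every end. It is holomorphic outside $\Sigma$, and the orders of its poles are bounded independently of $R$.

For a solution $f$ of \eqref{ode} set
\[
 D_jf\sceq m(0)f'(0)+\Lambda_j(s)f(0).
\]
Both $D_jf$ and $f-Q_j(\cdot,s)f(0)$ vanish if $f=F_j(\cdot,s)b$. For $u\in\mc A(s)$, therefore,
\begin{equation}\label{depends}
 D_ju_j\ \text{ and }\ u_j-Q_j(\cdot,s)u_j(0)\ \text{ depend only, and linearly, on }a_j(u).
\end{equation}
Further, \eqref{green} and the divergence theorem on $X_0$ give
\begin{equation}\label{Tu}
 \langle T(s)u,w\rangle_{\mc H}=\sum_j\big(D_ju_j,w_j(0)\big)\qquad(u\in\mc A(s),\ w\in\mc H).
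\end{equation}

\begin{proof}[Proof of Theorem~C]
Let $s\notin\Sigma$.

\emph{Existence.} Let $v\in U_k$ and $\varphi\sceq F_k(\cdot,1-s)v$. Let $u^0\in\mc H$ be the solution of
\begin{equation}\label{u0}
 \langle T(s)u^0,w\rangle_{\mc H}=\big(D_k\varphi,w_k(0)\big)\qquad(w\in\mc H).
\end{equation}
Define an automorphic function $u$ as $u^0$ on $\h_0$ and as $\Ext(s)u^0$ on the ends, except that on the end belonging to $k$ we add
\[
 e^{xB_k}\big(\varphi(r)-Q_k(r,s)\varphi(0)\big).
\]
The added term vanishes at $r=0$. So the traces from both sides of $\partial\h_0$ agree, and $u$ is locally in $H^1$. Its modes solve \eqref{ode}, have the form \eqref{inout} with $a_j=\delta_{j,k}v$, and satisfy $D_ju_j=\delta_{j,k}D_k\varphi$.

Let $w$ be smooth, automorphic and compactly supported modulo $\Gamma$. We apply \eqref{green} to the partial Fourier sums of $u$ on the ends and pass to the limit in $H^1$. This shows that the integral of $\omega_s(u,w)$ over $(\Gamma\backslash\h)\smallsetminus X_0$ equals
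\[
 -\sum_jm(0)\big(u_j'(0),w_j(0)\big)=\sum_j\big(\Lambda_j(s)u_j(0),w_j(0)\big)-\big(D_k\varphi,w_k(0)\big).
\]
By \eqref{u0}, this is the negative of the integral over $X_0$. Hence $\int_{\Gamma\backslash\h}\omega_s(u,w)=0$. By unfolding, $u$ is a weak solution of $\Delta u=s(1-s)u$ on $\h$. Thus $u$ is smooth and belongs to $\mc A(s)$. We set $\bE_k(\cdot,s)v\sceq u$.

All ingredients of this construction are meromorphic in $s$, with pole orders that do not depend on the compact subset of $\h$ considered. So $\bE_k(\cdot,s)v$ is meromorphic with values in $H^1_{\mathrm{loc}}(\h,V)$. By interior elliptic estimates, it is meromorphic with values in $C^\infty(\h,V)$.

\emph{Expansion and uniqueness.} For $u\in\mc A(s)$ and $M\geq0$ set
\[
 u^M\sceq u-\sum_{|n|\leq M}\bE_j(\cdot,s)a_j(u)\in\mc A(s).
\]
Then $a_j(u^M)$ is $0$ for $|n|\leq M$ and equals $a_j(u)$ otherwise. By \eqref{depends}, \eqref{Tu} and \eqref{trace},
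\[
 \|T(s)u^M\|_{\mc H}^2\ll\sum_{|n|>M}|D_ju_j|^2.
\]
The right hand side tends to $0$, since $u$ is smooth and $\|\Lambda_j(s)\|\ll1+|n|$. As $T(s)$ is invertible, $u^M\to0$ in $\mc H$. Hence also $\Ext(s)u^M\to0$ locally in $L^2$.

By \eqref{depends}, on each end $u^M-\Ext(s)u^M$ is the part with $|n|>M$ of the Fourier series of $u-\Ext(s)u$. It therefore tends to $0$ locally in $L^2$ as well. Thus $u^M\to0$ in $L^2_{\mathrm{loc}}(\h,V)$ and, by elliptic estimates, in $C^\infty(\h,V)$. This proves (ii). In particular, $u$ is determined by the $a_j(u)$, which completes the proof of (i).

\emph{Functional equation.} By Lemma~\ref{lem:basis}(i), the $U_j$-component of $b_j(u)$ arises from $(u_j(0),u_j'(0))$ by a linear map that is meromorphic in $s$. Hence $S_{j,k}$ is meromorphic, and this component depends continuously on $u\in C^\infty(\h,V)$.

For $v\in U_k$, the function $u=\bE_k(\cdot,1-s)v$ lies in $\mc A(1-s)=\mc A(s)$. The $U_j$-component of its $j$-th mode is
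\[
 F_j(r,s)\,\delta_{j,k}v+F_j(r,1-s)\,S_{j,k}(1-s)v.
\]
So, as an element of $\mc A(s)$, it has the incoming coefficients $S_{j,k}(1-s)v$. Now (ii) gives the first identity in (iii). Taking the $U_i$-component of $b_i$ on both sides gives the second.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

It remains to identify the series \eqref{defE} with the functions from Theorem~C. We do so for the whole generalized $1$-eigenspace. Let $\mf c\in\mf C$ and $k=(\mf c,0)$, and let $B$ be the logarithm of $\chi(g_{\mf c})$ from Section~\ref{sec:modes}. On $U_k$ set
\[
 \Phi(x+iy,s)\sceq y^se^{xB}\sum_{l\geq0}\frac{(-y^2B^2/4)^l}{l!\,(s+\frac12)_l}\qquad(x+iy\in\h).
\]
This is a Laplace eigenfunction with $\Phi(z+1,s)=\chi(g_{\mf c})\Phi(z,s)$. For $y\geq Y$ it equals $e^{xB}F_k(r,1-s)$. On $V_{\mf c}$ we have $B=0$ and hence $\Phi(z,s)=(\Ima z)^s$.

\begin{thm}\label{thm:series}
Let $W\subseteq V$ be a subrepresentation with non-expanding cusp monodromy, and let $v\in W\cap U_k$. For $\Rea s>\delta(\chi|_W)$ we have
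\begin{equation}\label{series}
 \bE_k(z,s)v=\sum_{[g]\in\Gamma_{\mf c}\backslash\Gamma}\chi(g^{-1})\,\Phi(\sigma_{\mf c}^{-1}g.z,s)v,
\end{equation}
and the series converges absolutely and compactly.
\end{thm}

\begin{proof}
The summands do not depend on the representatives $g$, and they lie in $W$. Choose $g$ with $\Rea(\sigma_{\mf c}^{-1}g.o)\in[0,1)$. Then $\Ima(\sigma_{\mf c}^{-1}g.o)\asymp e^{-|g|}$ by \eqref{dist}. Hence $\zeta\sceq\sigma_{\mf c}^{-1}g.z$ satisfies
\[
 |\zeta|\ll e^{d_\h(z,o)},\qquad\Ima\zeta\ll e^{d_\h(z,o)-|g|}.
\]
With $d\sceq\dim V$ we have $\|\Phi(\zeta,s)\|\ll(1+|\zeta|)^d(\Ima\zeta)^{\Rea s}$, locally uniformly in $\Rea s>0$.

Fix $t>\delta(\chi|_W)$ and let $\Rea s>t$. Every summand for which $\Ima\zeta$ is below a fixed bound is
\begin{equation}\label{term}
 \ll e^{(d+t)d_\h(z,o)}\,\big\|\chi(g^{-1})|_W\big\|\,e^{-t|g|}.
\end{equation}
For $z$ in a compact set this applies to all summands. Since $\mc P(\chi|_W,t)<\infty$, the series converges as claimed. Its sum $u$ is holomorphic in $s$, automorphic, and satisfies $\Delta u=s(1-s)u$.

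Now let $\Rea s>d+t+1$ and $s\notin\Sigma$. On an end $\mf e$ we have $\Ima\zeta\leq Y$ for all summands, except for the trivial coset when $\mf e=\mf c$. The only nonzero mode of that exceptional summand is the $k$-th, and it equals $F_k(r,1-s)v$. For $x\in[0,1]$ we have $d_\h((r,x),o)\leq r+O(1)$. So \eqref{term} shows that, for every $j$,
\[
 f_j\sceq u_j-\delta_{j,k}F_k(\cdot,1-s)v
\]
is a $W$-valued solution of \eqref{ode} with $f_j(r)=O(e^{(d+t)r})$.

The projections onto $U_j$ and $U_j'$ are polynomials in $\chi(g_{\mf e})$ and thus preserve $W$. By Lemma~\ref{lem:basis}(ii), the $U_j'$-component of $f_j$ is outgoing. By Lemma~\ref{lem:basis}(i), its $U_j$-component is $F_j(r,1-s)a+F_j(r,s)b$ with $a,b\in U_j$. Formulas \eqref{Ffunnel} and \eqref{Fcusp} show that the second term is bounded as $r\to\infty$, while the first has norm $\gg e^{(\Rea s-1)r}$ unless $a=0$. Hence $a=0$.

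Thus $u\in\mc A(s)$ and $a_j(u)=\delta_{j,k}v$. By Theorem~C(i), $u=\bE_k(\cdot,s)v$. The identity theorem extends this equality to $\Rea s>\delta(\chi|_W)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We may assume $\mf c\in\mf C$ and $V_{\mf c}\neq0$. Apply Theorem~\ref{thm:series} to the space $W$ of $\chi_{\mf c}$ and to all $v\in V_{\mf c}$. This gives
\[
 E_{\mf c,\chi}(z,s)=\bE_{(\mf c,0)}(z,s)P_{\mf c}\qquad(\Rea s>\delta_{\mf c}),
\]
where $\delta_{\mf c}<\infty$ by Theorem~A. The right hand side is meromorphic on $\C$ by Theorem~C. If $\chi$ has non-expanding cusp monodromy, then so does each $\chi_{\mf c}$, and the statement for $E_\chi$ follows by summing over $\mf C$.
\end{proof}

\end{document}
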